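\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\pto}{\stackrel{p}{\longrightarrow}}
\newcommand{\dto}{\stackrel{d}{\longrightarrow}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\title{\bf A Short Proof of Asymptotic Normality for $\alpha$-PCA\\ in Matrix-Variate Factor Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

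\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the limit theorem of Chen and Fan for the $\alpha$-PCA loading estimators. The estimation error solves a linear equation whose coefficient matrix tends to zero. Taking norms in this equation gives the convergence rate, and reading off one row gives the limit law. Every probabilistic bound is derived from the original moment and mixing assumptions. The proof also shows that the theorem as printed omits a term when $\alpha\neq0$. The printed conclusion holds if and only if this term is negligible, as it is whenever the two matrix dimensions are comparable. A Gaussian example shows that it is not always negligible.
\end{abstract}

\section{Introduction}

Images, bilateral trade flows and cross-country panels of indicators all arrive as sequences of matrices. A standard description of such data is the factor model
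\begin{equation}\label{model}
Y_t=RF_tC^\top+E_t\in\mathbb R^{p\times q},\qquad 1\le t\le T,
\end{equation}
with deterministic loadings $R\in\mathbb R^{p\times k}$ and $C\in\mathbb R^{q\times r}$, latent factors $F_t\in\mathbb R^{k\times r}$, and noise $E_t$. \citet{CF}, hereafter CF, estimate the loadings by $\alpha$-PCA, an eigenanalysis in which a parameter $\alpha\ge-1$ sets the weight of the sample mean. Their main result (CF, Theorem~2) is a linear expansion and a normal limit for each row of $\hat R-RH$, where $H$ is a $k\times k$ alignment matrix, under the condition $\sqrt{qT}/p\to0$. A symmetric statement is made for $C$.

Such results are usually proved along the lines of \citet{Bai}. The error is split into four terms, a preliminary rate is found, and that rate is substituted back into each term and multiplied by a rate for the noise. We work instead with one identity for $D=\hat R-RH$,
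\[
D\hat V=X\hat Q^\top+WRH+WD,
\]
in which $\hat V$ and $\hat Q$ are $k\times k$, $X$ is the leading term, and $W$ is a single remainder matrix. If the noise is small relative to the signal in spectral norm, \emph{at any rate whatever}, then $WD$ is negligible both in norm and in a given row. The only remainder that needs a sharp estimate is $WR$, which does not involve the estimator.

The paper makes three contributions. The first is this proof, which needs no preliminary rate for $\hat R$ and no auxiliary rotation matrices. The second is that it starts from the primitive assumptions of CF. Neither a central limit theorem nor any rate for a noise term is assumed, and a sharper form of CF's Theorem~1 is obtained on the way.

The third is a correction. CF's Theorem~2 cannot be proved verbatim, because it is false for some noise processes when $\alpha\ne0$ and $q$ is of order $pT$ or larger (Example~\ref{ex:bias}). Theorem~\ref{thm:main} below covers all $\alpha$ and the whole range $\sqrt{qT}/p\to0$, and displays the missing term. It yields CF's conclusion exactly when that conclusion is true. We also make explicit how the mixing assumption has to be read (Remark~\ref{rem:reading}).

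\subsection{More related work}

The closest result is that of \citet[Theorems 3.3 and 3.4]{Yu}. They treat $\alpha=0$ and centered factors, impose covariance summability across all time lags, and assume the central limit theorem for the leading term. The rate in our Theorem~\ref{thm:rate} is theirs in that case, and we follow them in treating the $qT$ columns of the data as one sample.

The shortest arguments we know for vector factor models are those of \citet{BN20,BN23}, from whom we take the practice of bounding whole matrices. They reach the limit law through four further rotation matrices and a lemma on products of the estimation error with the noise. They take the rates of several noise terms, and the central limit theorem, as assumptions. \citet{Bar} gives a recent full account of the vector case.

Several of our ingredients are not new. Absorbing a small multiple of the error is a familiar device, closely related to the residual bounds of \citet{DK}. Lemma~\ref{lem:eig} is a version of Proposition~1 of \citet{Bai}. Lemma~\ref{lem:mix} is classical and uses Bernstein's blocks \citep[see][]{IL}. The missing term comes from time averaging, much like the bias in \citet{Nickell}. We did not have access to CF's supplement and use nothing from it.

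\subsection{Notation and organization}

The $i$th row of $A$, written as a column vector, is $A_{i\cdot}$. The rows and columns of $E_t$ are $e_{t,i\cdot}$ and $e_{t,\cdot j}$. We write $\|A\|$, $\|A\|_F$ and $\|A\|_1$ for the spectral norm, the Frobenius norm and the largest absolute column sum, and $\|x\|_{L^w}=(\E|x|^w)^{1/w}$. The constant $K$, and those implied by $\lesssim$, do not depend on $p,q,T$ or on any index. Limits are taken as $p,q,T\to\infty$ with $k,r,\alpha$ fixed, and $n=qT$ throughout.

Section~\ref{sec:est} derives the identity, Section~\ref{sec:theory} states the results, Section~\ref{sec:ex} gives counterexamples, and Section~\ref{sec:con} concludes. The theorems are proved in Appendix~\ref{app:A} and the supporting results in Appendix~\ref{app:B}.

\section{Estimation}\label{sec:est}

\subsection{The estimator}

For a sequence of matrices $A_t$, put $\bar A=T^{-1}\sum_tA_t$ and $\tilde A_t=A_t+(\sqrt{1+\alpha}-1)\bar A$. For two such sequences,
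\begin{equation}\label{tilde}
\sum_t\tilde A_t\tilde B_t^\top=\sum_t(A_t+\alpha\bar A)B_t^\top .
\end{equation}
Let $\hat M=(pn)^{-1}\sum_t\tilde Y_t\tilde Y_t^\top$, and let the diagonal matrix $\hat V$ hold its $k$ largest eigenvalues in decreasing order. The estimator $\hat R$ consists of the corresponding eigenvectors, scaled so that $\hat R^\top\hat R=pI_k$. Define
\[
S=\frac1n\sum_t\tilde F_tC^\top C\tilde F_t^\top,\qquad
\hat Q=\frac{\hat R^\top R}{p},\qquad
H=S\hat Q^\top\hat V^{-1}.
\]
This $H$ is CF's $H_R$. The same construction applied to $Y_t^\top$ gives $\hat C$ and $H_C$.

\subsection{An equation for the estimation error}

Place the observations side by side:
\[
\cY=\frac{(\tilde Y_1,\dots,\tilde Y_T)}{\sqrt n},\qquad
\cG=\frac{(\tilde F_1C^\top,\dots,\tilde F_TC^\top)}{\sqrt n},\qquad
\cE=\frac{(\tilde E_1,\dots,\tilde E_T)}{\sqrt n}.
\]
Then $\cY=R\cG+\cE$, $\hat M=\cY\cY^\top/p$ and $S=\cG\cG^\top$. Set
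\[
X=\cE\cG^\top,\qquad W=\cY\cE^\top/p .
\]
Expanding only the right-hand factor of $\cY\cY^\top$ gives $\hat M=(RS+X)R^\top/p+W$. Hence $\hat R\hat V=\hat M\hat R=RH\hat V+X\hat Q^\top+W\hat R$, and the error $D=\hat R-RH$ satisfies
\begin{equation}\label{key}
D\hat V=X\hat Q^\top+WRH+WD .
\end{equation}

\section{Theoretical Properties}\label{sec:theory}

The assumptions below are CF's, with their numbering. We leave out the parts that we do not need, namely their 4(b) and the bounds on unweighted sums in their Assumption~5. Write
\[
\xi_{t,i}=\frac{C^\top e_{t,i\cdot}}{\sqrt q},\qquad
\zeta_t=\frac{C^\top E_t^\top R}{\sqrt{pq}},\qquad
\hat U=\frac1n\sum_tE_tE_t^\top .
\]

\begin{assumption}[Mixing]\label{a1}
The strong mixing coefficients of $(F_t,E_t)$ are bounded by a nonincreasing sequence $a(h)$, with $a(0)=1$, such that $\sum_ha(h)^\theta<\infty$, where $\theta=1-2/\gamma$ and $\gamma>2$.
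\end{assumption}

\begin{assumption}[Factors and noise]\label{a2}
For all indices, $\E\|F_t\|^4\le K$, $\E e_{t,ij}=0$, $\E e_{t,ij}^8\le K$ and $\E[e_{t,ij}F_s]=0$.
\end{assumption}

\begin{assumption}[Loadings]\label{a3}
The rows of $R$ and $C$ have norm at most $K$. Moreover $R^\top R/p\to\Omega_R$ and $C^\top C/q\to\Omega_C$, both positive definite.
\end{assumption}

\begin{assumption}[Cross-sectional dependence]\label{a4}
We have $\|\E\hat U\|_1\le K$ and, for all $i,l,j,t$,
\begin{equation}\label{cov}
\sum_{l'\le p}\ \sum_{s\le T}\ \sum_{h\ne j}\bigl|\Cov(e_{t,ij}e_{t,lj},\,e_{s,ih}e_{s,l'h})\bigr|\le K .
\end{equation}
The same two conditions hold for the transposed noise $E_t^\top$.
\end{assumption}

\begin{assumption}[Weighted sums]\label{a5}
For some $m>2$ and $u,v>1$ with $1/u+1/v=1$, the factors $F_t$ are bounded in $L^{mu}$, and $\xi_{t,i}$, $p^{-1/2}R^\top e_{t,\cdot j}$ and $\zeta_t$ are bounded in $L^{mv}$.
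\end{assumption}

As CF's formulas presuppose, the first two moments of $F_t$ are constant and the matrix
\[
\tilde\Sigma=\E[F_t\Omega_CF_t^\top]+\alpha\mu\Omega_C\mu^\top,\qquad \mu=\E F_t,
\]
is positive definite. It is the limit of their $\tilde\Sigma_{FC}$. Write $\tilde\Sigma^{1/2}\Omega_R\tilde\Sigma^{1/2}=\Psi V\Psi^\top$, with $\Psi$ orthogonal and $V$ diagonal and decreasing, and put $Q=V^{1/2}\Psi^\top\tilde\Sigma^{-1/2}$. The signs of the columns of $\hat R$ are chosen so that $\Psi^\top\tilde\Sigma^{1/2}R^\top\hat R$ has a nonnegative diagonal. The same conventions apply to the transposed model.

\begin{assumption}[Eigenvalues]\label{a6}
The diagonal entries of $V$ are distinct, and likewise for the transposed model.
\end{assumption}

\begin{remark}[\emph{Reading of the mixing condition}]\label{rem:reading}
CF do not say whether factors and noise mix jointly, nor how $\gamma$ relates to $m$. We take the mixing to be joint, which covers independent mixing processes. We also take $\gamma\le m$, the usual pairing of a mixing rate with a moment. Both are part of the assumptions from now on. Example~\ref{ex:read} shows that CF's theorem is false if either is dropped, even for $\alpha=0$.
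\end{remark}

\begin{theorem}\label{thm:rate}
Under Assumptions \ref{a1}--\ref{a5},
\[
\frac1p\|\hat R-RH\|_F^2=O_p\Bigl(\frac1{qT}+\frac1{p^2}\Bigr),\qquad
\frac1q\|\hat C-CH_C\|_F^2=O_p\Bigl(\frac1{pT}+\frac1{q^2}\Bigr).
\]
\end{theorem}

This implies CF's Theorem~1, which has $1/p$ and $1/q$ in place of $1/p^2$ and $1/q^2$. For the limit law, fix a row $i$ and define
\[
Z_i=\frac1{\sqrt{qT}}\sum_t\tilde F_tC^\top\tilde e_{t,i\cdot},\qquad
b_i=\sqrt{\frac Tq}\;\frac{R^\top\bar E\,\bar e_{i\cdot}}{p},\qquad
\Phi_i=\lim\Var\Bigl(\frac1{\sqrt T}\sum_t(F_t+\alpha\mu)\xi_{t,i}\Bigr).
\]
As in CF, the limit is assumed to exist. In their notation,
$\Phi_i=\Phi_{R,i,11}+\alpha\Phi_{R,i,12}\mu^\top+\alpha\mu\Phi_{R,i,21}+\alpha^2\mu\Phi_{R,i,22}\mu^\top$.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{a1}--\ref{a6} hold.
\begin{enumerate}
\item[(i)] If $\sqrt{qT}/p\to0$, then
\begin{equation}\label{exp}
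\sqrt{qT}\,(\hat R_{i\cdot}-H^\top R_{i\cdot})=\hat V^{-1}\hat QZ_i+\alpha\hat V^{-1}H^\top b_i+o_p(1),
\end{equation}
and $\hat V^{-1}\hat QZ_i\dto\cN(0,\Sigma_{R_i})$, where $\Sigma_{R_i}=V^{-1}Q\Phi_iQ^\top V^{-1}$. The conclusion of CF's Theorem~2(i),
\begin{equation}\label{CF}
\sqrt{qT}\,(\hat R_{i\cdot}-H^\top R_{i\cdot})=\hat V^{-1}\hat QZ_i+o_p(1)\dto\cN(0,\Sigma_{R_i}),
\end{equation}
holds if and only if $\alpha b_i\pto0$.
\item[(ii)] If $\sqrt{pT}/q\to0$, the same statements hold for $\sqrt{pT}\,(\hat C_{j\cdot}-H_C^\top C_{j\cdot})$, with every quantity computed from the transposed model.
\end{enumerate}
\end{theorem}

The leading term in part (ii) is built from $(pT)^{-1/2}\sum_t\tilde F_t^\top R^\top\tilde e_{t,\cdot j}$. CF's display omits these tildes, but their covariance formula requires them.

\begin{proposition}\label{prop}
In the setting of Theorem \ref{thm:main}(i), each of the following implies $\alpha b_i\pto0$, and hence \eqref{CF}:
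\begin{enumerate}
\item[(a)] $\alpha=0$;
\item[(b)] $q=O(p)$, or else $q=o(pT)$ and $\gamma\le8$;
\item[(c)] Assumption \ref{a4} also holds for $\bar E$, regarded as a sample of length one.
\end{enumerate}
Without any of these conditions, $p^{-1}\sum_{l\le p}\|b_l\|^2\pto0$.
\end{proposition}

\begin{remark}[\emph{Scope of the correction}]
Condition (c) places no restriction on the dimensions. It holds if the $pq$ noise series are mutually independent. It also holds for Gaussian noise whose autocovariances are scalar multiples of one matrix, since $\bar E$ is then distributed as $cE_1$ with $c\le1$. This includes i.i.d.\ matrix normal noise. By the last assertion, $b_l$ can matter only in a vanishing fraction of the rows.
\end{remark}

\section{Counterexamples}\label{sec:ex}

In both examples $k=r=1$, the loadings $R$ and $C$ are vectors of ones, and $\tilde\Sigma=V=Q=\Phi_1=1$. Thus \eqref{CF} asserts a standard normal limit for the first row. The parts of CF's assumptions that we left out hold as well.

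\begin{example}[\emph{The term $b_i$ is needed}]\label{ex:bias}
Let all $F_t$ and $z_{t,lj}$ be independent standard normal variables, and put
\[
e_{t,lj}=z_{t,lj}\quad(l\ge2),\qquad e_{t,1j}=\frac1{\sqrt{p-1}}\sum_{l=2}^pz_{t-1,lj}.
\]
The process is stationary and $1$-dependent, and each $E_t$ has i.i.d.\ standard normal entries. This verifies every assumption except \eqref{cov} and its transpose. The sum in \eqref{cov} is zero because different columns are independent. By Isserlis' formula, the transposed sum is at most $2\sum_s\sum_{l\ne i}(\E e_{t,ij}e_{s,lj})^2\le2$.

Now $b_1=\sqrt{T/q}\sum_j\bar e_{1j}\bar\rho_j$, where $\bar\rho_j=p^{-1}\sum_l\bar e_{lj}$, and the summands are i.i.d. Therefore
\[
\E b_1=\sqrt{qT}\Bigl(\frac1{pT}+\frac{(T-1)\sqrt{p-1}}{pT^2}\Bigr)\sim\sqrt{\frac q{pT}},\qquad
\Var b_1\le2T\Var(\bar e_{11})\Var(\bar\rho_1)\to0 .
\]
Take $p=T^4$ and $q=pT$. Then $\sqrt{qT}/p\to0$ and $b_1\pto1$, so by \eqref{exp} the limit law is $\cN(\alpha,1)$. With $q=pT^2$ we still have $\sqrt{qT}/p\to0$, and the normalized error diverges for every $\alpha\ne0$. In particular, the condition $q=o(pT)$ in Proposition~\ref{prop} is sharp.
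\end{example}

\begin{example}[\emph{Remark \ref{rem:reading} is needed}]\label{ex:read}
Let $\alpha=0$, $q=T$ and $p=T^2$. Let $e_{t,1j}=\xi_t/\sqrt q$ for all $j$, and let the other rows of $E_t$ vanish. Assumptions \ref{a2}--\ref{a6} then hold with $m=3$ and $v=4/3$ in both of the following cases.

First let $F_t$ and $\varepsilon$ be independent random signs, and $\xi_t=\varepsilon F_t/\sqrt T$. Each of $(F_t)$ and $(E_t)$ is i.i.d., but they do not mix jointly. Here $\hat R$ is proportional to $R+(\varepsilon/\sqrt n,0,\dots,0)^\top$, and the normalized error tends to $\varepsilon$, which is not normal.

Next let $F_t=1$. Let $\xi_t=\xi$ for $1\le t\le T$ and $\xi_t=0$ otherwise, where $\xi=\pm\sqrt T$ with probability $1/(2T^2)$ each and $\xi=0$ otherwise. Then $\E\xi^4=1$, and we may take $a(h)=h^{-2}$, so Assumption~\ref{a1} holds for every $\gamma>4$. With probability tending to one there is no noise, and the normalized error is zero.
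\end{example}

\section{Conclusion}\label{sec:con}

The rate and the limit law of $\alpha$-PCA both follow from equation \eqref{key}, once $W$ is known to be small and $WR$ has been estimated. The equation also isolates the one term that CF's assumptions do not control. It involves noise covariances between different times, and it is negligible under the mild conditions of Proposition~\ref{prop}.

\appendix
\section{Proofs of the Theorems}\label{app:A}

The assumptions are invariant under transposition, so it suffices to treat $R$. Put
\[
\delta=\sqrt n/p,\qquad \eta=p^{-1/2}+\delta+\delta^{1/3},
\]
and let $B$ be the $p\times k$ matrix with rows $b_l$. We use two lemmas, proved in Appendix~\ref{app:B}.

\begin{lemma}\label{lem:mom}
Under Assumptions \ref{a1}--\ref{a5}:
\begin{enumerate}
\item[(a)] $S\pto\tilde\Sigma$, $\|\cE\|=o_p(\sqrt p)$ and $\|\cE_{i\cdot}\|=O_p(1)$;
\item[(b)] $\sqrt n\,\|X\|=O_p(\sqrt p)$, and $\sqrt n\,X_{i\cdot}=Z_i\dto\cN(0,\Phi_i)$ whenever $\Phi_i$ exists;
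\item[(c)] $\sqrt n\,WR=\alpha B+\Delta$, where $\|B\|+\|\Delta\|=O_p(\eta\sqrt p)$ and $\|\Delta_{i\cdot}\|=O_p(\eta)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:eig}
Under Assumptions \ref{a1}--\ref{a5}, $\hat V\pto V$. If Assumption \ref{a6} also holds, then $\hat Q\pto Q$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
The matrices $\hat Q$, $\hat V^{-1}$ and $H$ are $O_p(1)$. Since $\|\cG\|^2=\|S\|$, Lemma~\ref{lem:mom}(a) gives $\|\cY\|=O_p(\sqrt p)$ and $\|\cY_{i\cdot}\|=O_p(1)$. Hence
\begin{equation}\label{W}
\|W\|\le\frac{\|\cY\|\,\|\cE\|}p=o_p(1),\qquad
\|W_{i\cdot}\|\le\frac{\|\cY_{i\cdot}\|\,\|\cE\|}p=o_p(p^{-1/2}).
\end{equation}
With probability tending to one, $\|W\|\,\|\hat V^{-1}\|\le1/2$. On this event \eqref{key} gives
\begin{equation}\label{D}
\|D\|\le2\|\hat V^{-1}\|\bigl(\|X\|\,\|\hat Q\|+\|WR\|\,\|H\|\bigr)=O_p\bigl((1+\eta)\sqrt{p/n}\bigr).
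\end{equation}
Finally, $1+\eta\lesssim1+\delta$ and $\|D\|_F\le\sqrt k\,\|D\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Now $\delta\to0$, so $\eta\to0$. Row $i$ of \eqref{key} reads
\[
\sqrt n\,\hat VD_{i\cdot}=\hat QZ_i+\alpha H^\top b_i+H^\top\Delta_{i\cdot}+\sqrt n\,D^\top W_{i\cdot}.
\]
The third term is $O_p(\eta)$. By \eqref{D} and \eqref{W}, the fourth is $O_p(\sqrt p)\,o_p(p^{-1/2})=o_p(1)$. This proves \eqref{exp}. The normal limit follows from Lemmas \ref{lem:mom}(b) and \ref{lem:eig}. The equivalence holds because $\hat V^{-1}H^\top$ converges in probability to the invertible matrix $V^{-2}Q\tilde\Sigma$.
\end{proof}

\section{Technical Lemmas}\label{app:B}

We use Davydov's inequality \citep[Theorem A.5 and Corollary A.2]{HH}. If real variables $x$ and $y$ are measurable with respect to $\sigma$-fields whose strong mixing coefficient is at most $a$, then $|\Cov(x,y)|\le8a^{1-2/w}\|x\|_{L^w}\|y\|_{L^w}$ for $2<w\le\infty$. For real functions $x_t$ of $(F_t,E_t)$, which may depend on $p,q,T$, this gives
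\begin{equation}\label{dav}
\Var\Bigl(\sum_tx_t\Bigr)\le16\,T\max_t\|x_t\|_{L^w}^2\sum_{h<T}a(h)^{1-2/w}.
\end{equation}
The following standard facts are proved at the end of this appendix.

\begin{lemma}\label{lem:mix}
Let Assumption \ref{a1} hold, and let $x_t$ be as above.
\begin{enumerate}
\item[(a)] If the $x_t$ are bounded in $L^2$, then $T^{-1}\sum_t(x_t-\E x_t)\pto0$.
\item[(b)] If the $x_t$ are centered and bounded in $L^\gamma$, then $T^{-1/2}\sum_tx_t$ is bounded in $L^2$. If its variance tends to $\sigma^2$, it converges in law to $\cN(0,\sigma^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:mom}]
(a) By \eqref{tilde}, $S=T^{-1}\sum_t(F_t+\alpha\bar F)(C^\top C/q)F_t^\top$. Lemma~\ref{lem:mix}(a) gives $\bar F\pto\mu$ and $S\pto\tilde\Sigma$. Also, in the positive semidefinite order,
\begin{equation}\label{psd}
\bar E\bar E^\top/q\preceq\hat U,\qquad
\cE\cE^\top=\hat U+\alpha\bar E\bar E^\top/q\preceq(1+|\alpha|)\hat U .
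\end{equation}
In the variance of $\hat U_{il}=n^{-1}\sum_{t,j}e_{t,ij}e_{t,lj}$, pairs of terms from different columns contribute $O(1/n)$ by \eqref{cov}. The $qT^2$ pairs from a common column contribute $O(1/q)$. Hence
\begin{equation}\label{U}
\|\hat U\|\le\|\E\hat U\|_1+\|\hat U-\E\hat U\|_F=O_p(1+p/\sqrt q)=o_p(p).
\end{equation}
Together with $\E\hat U_{ii}\lesssim1$ and \eqref{psd}, this proves (a).

(b) The entries of $\xi_{t,l}$, $F_t\xi_{t,l}$, $\zeta_t$ and $F_t\zeta_t$ are centered by Assumption~\ref{a2}. They are bounded in $L^m$, and so in $L^\gamma$, by Assumption~\ref{a5} and H\"older's inequality. Thus Lemma~\ref{lem:mix}(b) applies to them. By \eqref{tilde},
\[
\sqrt n\,X_{l\cdot}=Z_l=\frac1{\sqrt T}\sum_tF_t\xi_{t,l}+\alpha\bar F\,\frac1{\sqrt T}\sum_t\xi_{t,l}.
\]
Both normalized sums are bounded in $L^2$ uniformly in $l$, so $n\|X\|_F^2=O_p(p)$. Replacing $\bar F$ by $\mu$ changes $Z_i$ by $o_p(1)$. Lemma~\ref{lem:mix}(b) and the Cram\'er--Wold device then give the normal limit.

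(c) Substituting $\cY=R\cG+\cE$ and using \eqref{psd}, we get $\sqrt n\,WR=\alpha B+\Delta$ with
\[
\Delta=R\,\frac{\sqrt n\,X^\top R}p+\frac{\sqrt n\,\hat UR}p,\qquad
\frac{\sqrt n\,X^\top R}p=\frac1{\sqrt{pT}}\sum_t(F_t+\alpha\bar F)\zeta_t=O_p(p^{-1/2}).
\]
The bounds on $\Delta$ therefore follow if every entry of $\sqrt n\,\hat UR/p$ has $L^2$ norm $O(\eta)$, uniformly.

Fix a column $\kappa$ of $R$ and put $\rho_{t,j}=p^{-1}\sum_lR_{l\kappa}e_{t,lj}$. Entry $(i,\kappa)$ is then
\[
\frac1{\sqrt n}\sum_{t,j}e_{t,ij}\rho_{t,j}.
\]
Its mean is $O(\delta)$, because $\|\E\hat U\|_1\le K$. In its variance, pairs from different columns contribute $O(1/p)$ by \eqref{cov}. For pairs from a common column we use H\"older's inequality in the form
\begin{equation}\label{hold}
\|e\rho\|_{L^w}\le\|e\|_{L^8}\|\rho\|_{L^8}^{1/3}\|\rho\|_{L^\lambda}^{2/3},\qquad\frac1w=\frac16+\frac2{3\lambda}.
\end{equation}
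Take $\lambda=\gamma$, so that $1-2/w=2\theta/3$. We have $\|\rho_{t,j}\|_{L^8}\lesssim1$ by Minkowski's inequality and $\|\rho_{t,j}\|_{L^\gamma}\lesssim p^{-1/2}$ by Assumption~\ref{a5}. So \eqref{dav}, followed by H\"older's inequality in $h$, gives
\[
\frac1n\sum_j\Var\Bigl(\sum_te_{t,ij}\rho_{t,j}\Bigr)\lesssim p^{-2/3}\sum_{h<T}a(h)^{2\theta/3}\lesssim p^{-2/3}T^{1/3}\le\delta^{2/3}.
\]
The second moment is thus $O(\delta^2+1/p+\delta^{2/3})=O(\eta^2)$, as required.

It remains to bound $B$. Its column $\kappa$ is $\sqrt{T/q}\,\bar E\bar\rho$, where $\bar\rho=(\bar\rho_j)_{j\le q}$ and $\bar\rho_j=T^{-1}\sum_t\rho_{t,j}$. Lemma~\ref{lem:mix}(b) gives
\begin{equation}\label{rho}
\|\bar\rho_j\|_{L^2}\lesssim(pT)^{-1/2}.
\end{equation}
By \eqref{psd} and \eqref{U}, the squared norm of this column is at most
\[
T\|\hat U\|\,\|\bar\rho\|^2=O_p(q/p+\sqrt q)=O_p\bigl(p(\delta^2+\delta)\bigr)=O_p(p\eta^2).\qedhere
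\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:eig}]
Let $L=p^{-1/2}R\tilde\Sigma^{1/2}\Psi$, so that $L^\top L\to V$. Lemma~\ref{lem:mom}(a) and $\cY=R\cG+\cE$ give $\|\hat M-LL^\top\|=o_p(1)$. By Weyl's inequality, $\hat V\pto V$.

Put $N=p^{-1/2}L^\top\hat R=\Psi^\top\tilde\Sigma^{1/2}\hat Q^\top$. The relation $\hat M\hat R=\hat R\hat V$ becomes $LN=p^{-1/2}\hat RV+o_p(1)$ in spectral norm. Multiplying on the left by $L^\top$ and by $p^{-1/2}\hat R^\top$ gives
\[
VN=NV+o_p(1),\qquad N^\top N=V+o_p(1).
\]
Under Assumption~\ref{a6}, the first relation makes the off-diagonal entries of $N$ negligible. The second, with the sign convention, then gives $N\pto V^{1/2}$. This is the claim $\hat Q\pto Q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Case (a) is trivial, and the last assertion follows from Lemma~\ref{lem:mom}(c). Coordinate $\kappa$ of $b_i$ is $b=\sqrt{T/q}\sum_j\bar e_{ij}\bar\rho_j$.

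For (b), the Cauchy--Schwarz inequality, \eqref{rho}, and \eqref{dav} with $w=8$ give
\[
(\E|b|)^2\lesssim\frac qp\cdot\frac1T\sum_{h<T}a(h)^{3/4}.
\]
The second factor tends to zero, and it is $O(1/T)$ when $\gamma\le8$.

For (c), we may assume $q>p$ by (b), so that $T/p<\delta^2$. The mean of $b$ is $O(\delta)$. In its variance, pairs from different columns contribute $O(T/p)$. By \eqref{hold} with $\lambda=w=2$ and \eqref{rho}, the remaining terms contribute $O(T(pT)^{-2/3})=O(\delta^{2/3})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mix}]
(a) Truncate $x_t$ at $T^{1/4}$. The average of the truncated variables has variance $O(T^{-1/2})$, by \eqref{dav} with $w=\infty$. The remainder has $L^1$ norm $O(T^{-1/4})$.

(b) The $L^2$ bound is \eqref{dav} with $w=\gamma$. Monotonicity and summability give $a(h)=O(h^{-1/\theta})$. Since $\theta<1$, we can choose $0<c<c'<1/2$ with $c'+c/\theta>1$. Divide $\{1,\dots,T\}$ into blocks of length $\ell=\lceil T^{c'}\rceil$ separated by gaps of length $g=\lceil T^c\rceil$, the last piece possibly shorter. Let $y_t=x_t1\{|x_t|\le\log T\}$ in the blocks and $y_t=0$ in the gaps, and put $z_t=x_t-y_t$.

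For each $h\ge0$, the quantity $T^{-1}\sum_t|\Cov(z_t,z_{t+h})|$ is $O(a(h)^\theta)$ by Davydov's inequality. It is also at most $T^{-1}\sum_t\E z_t^2\lesssim g/\ell+(\log T)^{2-\gamma}\to0$. Dominated convergence in $h$ gives $\Var(T^{-1/2}\sum_tz_t)\to0$. It therefore suffices to consider $\sum_\nu s_\nu$, where $s_\nu$ is the sum of $T^{-1/2}(y_t-\E y_t)$ over block $\nu$.

The covariances between different $s_\nu$ total $O(\sum_{h\ge g}a(h)^\theta)\to0$, so $\sum_\nu\Var s_\nu\to\sigma^2$. Apply Davydov's inequality with $w=\infty$ to real and imaginary parts, once for each gap. This shows that the characteristic function of $\sum_\nu s_\nu$ differs from the product of those of the $s_\nu$ by $O(a(g)T/\ell)\to0$. Since $|s_\nu|\le2\ell\log T/\sqrt T\to0$, Lindeberg's theorem shows that the product tends to the characteristic function of $\cN(0,\sigma^2)$.
\end{proof}

\end{document}
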